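\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Uncentered bilinear spherical maximal functions]{Improved and sharp $L^p$-estimates for uncentered bilinear spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lacunary bilinear spherical maximal function whose centers are displaced by a compact set $T\subset\R^d$ of Minkowski dimension $s$. For every $d\geq2$ and $0<s<d-1$ we enlarge the range of $L^p$-estimates found by Bhojak, Choudhary, Shrivastava and Shuin, and we go beyond the Banach range for all $s<d$. For certain intervals of $s$ the new range is optimal up to its boundary. It also holds for a larger operator in which the radius is free, and for that operator it is optimal for every $s\geq2$. In the linear case, we find the critical exponent of the uncentered spherical maximal function of Chang, Dosidis and Kim for $2\leq s<d-1$.
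\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Nikodym showed that a planar set of measure zero can contain a punctured line through every point of a set of positive measure. While studying the Kakeya needle problem for curves, Chang and Cs\"ornyei \cite{CC} found the same phenomenon for circles, and Chang, Dosidis and Kim \cite{CDK} extended it to spheres. Consequently, the maximal average over all unit spheres through a point is unbounded on $L^p(\R^d)$ for every finite $p$. It was shown in \cite{CDK} that $L^p$-estimates return if the center is only displaced by a set $T$ of dimension $s<d-1$.

For centered bilinear spherical averages, the sharp exponents are due to Jeong and Lee \cite{JL} in the case of the full maximal function, and to Borges and Foster \cite{BF} and Cho, Lee and Shuin \cite{CLS} in the lacunary case. Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} introduced the uncentered bilinear averages and estimated their lacunary maximal function by combining Fourier decay with a covering of $T$. In this paper we improve their theorem. Our main tool is a bound for the overlap of a fractal family of spherical shells in terms of the simplices spanned by their centers.

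\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{Sec:known} defines the operators and recalls the known estimates.
\item Sections~\ref{Sec:linear} and \ref{Sec:bilinear} state the linear and the bilinear results. The main result is Theorem~\ref{main}, which is proved in Section~\ref{Sec:proofmain}.
\item Section~\ref{Sec:prooflinear} treats the linear operator $S^T$, Section~\ref{Sec:nec} contains the examples, and Section~\ref{Sec:small} gives a further estimate for $s<\frac12$.
\end{itemize}

\section{Uncentered maximal functions and known estimates}\label{Sec:known}
Throughout, $d\geq2$ and $0<s<d$. Let $\TT_s$ be the class of compact sets $T\subset\R^d$ that can be covered by $N(T,\delta)\lesssim\delta^{-s}$ balls of radius $\delta$ for all $0<\delta\leq1$. This class increases with $s$. We write $\sigma$ for the normalized measure on a unit sphere, $p'$ for the conjugate exponent, and $M_{HL}$ for the Hardy--Littlewood maximal operator. Boundedness refers to a priori estimates for continuous functions.

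The uncentered spherical maximal function is
\[S^Tf(x)=\sup_{u\in T}\sup_{t>0}\Big|\int_{\Sp^{d-1}}f(x+t(u+y))\,d\sigma(y)\Big|.\]
\begin{theorem}[\cite{CDK}, Theorem 1.10 and Proposition 1.11]\label{CDKthm}
Let $d\geq3$ and $s<d-1$. Then $S^T$ is bounded on $L^p(\R^d)$ for all $T\in\TT_s$ if
\[p>1+\big[d-1-s+\max(0,\min(1,(2s-d+3)/4))\big]^{-1}.\]
For $s\geq2$, such boundedness requires
$p\geq1+\max\big\{\frac{1+s-\lceil s\rceil}{d-\lceil s\rceil},\frac1{d-\lfloor s\rfloor}\big\}$.
\end{theorem}
The two exponents agree when $s$ is an integer and $s\geq\frac{d+1}2$.

For $a,b\in\R^d$ and $r>0$, consider the bilinear average
\[\mathcal A(f_1,f_2)(a,b,r)=\int_{\Sp^{2d-1}}f_1(a+ry)f_2(b+rz)\,d\sigma(y,z).\]
The lacunary operator of \cite{BCSS} is
\[\NN^T_{lac}(f_1,f_2)(x)=\sup_{l\in\Z}\sup_{u,v\in T}|\mathcal A(f_1,f_2)(x+2^lu,x+2^lv,2^l)|.\]
We always put $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}$.
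\begin{theorem}[\cite{BCSS}, Theorem 4.2]\label{old}
Let $s<d-1$ and $T\in\TT_s$. Then $\NN^T_{lac}$ maps $L^{p_1}\times L^{p_2}$ to $L^{p_3}$ if $(\frac1{p_1},\frac1{p_2})$ is interior to the convex hull of $(0,0)$, $(1,0)$, $(0,1)$ and $P=(\frac{d-1}{d-1+s},\frac{d-1}{d-1+s})$. If $s<d-2$, one may add the points $Q=(1,1-\frac1{d-s})$ and $R=(1-\frac1{d-s},1)$.
\end{theorem}
We know of no later improvement of either theorem.

\section{Main results for linear maximal functions}\label{Sec:linear}
The following notation is used in all our results. Write
\[d-s=k+\theta,\qquad k\in\{0,\dots,d-1\},\quad 0<\theta\leq1.\]
For $0\leq j\leq d$ let $\nu_j=\min\{j+1,\frac{d+j}2\}$. Thus $\nu_j=j+1$ for $j\leq d-2$, while $\nu_{d-1}=d-\frac12$ and $\nu_d=d$. Define
\[\Phi(p)=\frac{\nu_k}{p'}+(\nu_{k+1}-\nu_k)\min\Big\{\frac1{p'},\frac\theta p\Big\},\qquad
p_*=1+\max\Big\{\frac1{k+1},\frac{1-\theta}k\Big\},\]
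with $p_*=\infty$ if $k=0$. The function $\Phi$ is continuous and nondecreasing. We have $\Phi(p)\leq\nu_{k+1}/p'$, with equality for $p\leq1+\theta$. If $s\geq2$, then $\nu_k=k+1$, $\nu_{k+1}=k+2$ and $\Phi(p_*)=1$.

\subsection{The operator $S^T$}
The necessary condition in Theorem~\ref{CDKthm} is exactly $p\geq p_*$. Apart from the endpoint, it is also sufficient.
\begin{theorem}\label{linear}
Let $2\leq s<d-1$ and $T\in\TT_s$. Then $S^T$ is bounded on $L^p(\R^d)$ for $p>p_*$.
\end{theorem}

\subsection{Mixed norm maximal functions}
For $a\in\R^d$ and $1<q<\infty$ let
\[F_af(\tau)=\tau^{\frac{d-2}2}\int_{\Sp^{d-1}}f(a+\sqrt\tau y)\,d\sigma(y),\qquad A_qf(x)=\sup_{u\in T}\|F_{x+u}f\|_{L^q(0,1)}.\]
The dilates of an operator $A$ are $A^{(l)}f(x)=A(f(2^l\cdot))(2^{-l}x)$. We set $M^T_qf=\sup_{l\in\Z}A_q^{(l)}f$.
\begin{theorem}\label{mixed}
Let $T\in\TT_s$, $1<p,q<\infty$ and $\frac1{q'}<\Phi(p)$. Then $M^T_q$ is bounded on $L^p(\R^d)$ provided that $s\geq2$, or $s\leq\frac{d-2}{d-1}$, or $p\leq p_*$.
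\end{theorem}
\begin{remark}
D.~Oberlin and R.~Oberlin \cite{OO} proved single scale estimates of this kind relative to fractal measures, for radii bounded away from zero. They intersect two shells, which corresponds to our case $k=0$. Intersections of up to four annuli are used in \cite{CDK}. We also use ideas from the study of projections of Frostman measures by D\k{a}browski, Orponen and Villa \cite{DOV}. In that setting, Yi \cite[Theorems 1.6 and 1.8]{Yi} recently found $p_*'$ to be the critical integrability exponent for projections onto lines, and proved a rich hyperplane estimate that is a flat counterpart of Lemma~\ref{overlap} below.
\end{remark}

\section{Main results in the bilinear case}\label{Sec:bilinear}
\subsection{Estimates for $\NN^T_{lac}$}
Our estimates hold for the larger operator
\[\NN^T_*(f_1,f_2)(x)=\sup_{l\in\Z}\sup_{u,v\in T}\sup_{\frac12\leq r\leq1}|\mathcal A(f_1,f_2)(x+2^lu,x+2^lv,2^lr)|.\]
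For $T=\{0\}$ this is the full bilinear spherical maximal function.
\begin{theorem}\label{main}
Let $d\geq2$, $0<s<d$ and $T\in\TT_s$. Suppose that $1<p_1,p_2<\infty$ and
\begin{equation}\label{cond}
\Phi(p_1)+\Phi(p_2)>1.
\end{equation}
Then $\NN^T_*$, and hence $\NN^T_{lac}$, maps $L^{p_1}(\R^d)\times L^{p_2}(\R^d)$ to $L^{p_3}(\R^d)$ under any one of these assumptions:
\begin{enumerate}[label=(\roman*)]
\item $s\geq2$;
\item $s\leq\frac{d-2}{d-1}$;
\item $p_1,p_2\leq p_*$.
\end{enumerate}
\end{theorem}
In case (ii), and in case (i) with $\theta\geq\frac1{k+1}$, we have $1+\theta\geq\nu_{k+1}'$. Then $\min\{\Phi(p),1\}=\min\{\nu_{k+1}/p',1\}$, and \eqref{cond} becomes
\begin{equation}\label{half}
\frac1{p_3}<2-\frac1{\nu_{k+1}}.
\end{equation}
In particular, the range $p_3>\frac d{2d-1}$ of \cite{JL} survives displacement by any set with $s\leq\frac{d-2}{d-1}$.

\subsection{Sharpness}
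In this subsection we assume that $d\geq3$ or $s<1$.
\begin{theorem}\label{nec}
Let $1<p_1,p_2<\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $\NN^T_*:L^{p_1}\times L^{p_2}\to L^{p_3}$ for all $T\in\TT_s$, then $\Phi(p_1)+\Phi(p_2)\geq1$.
\item If $s\geq1$ and $\NN^T_{lac}:L^{p_1}\times L^{p_2}\to L^{p_3}$ for all $T\in\TT_s$, then $\frac d{p_1'}+\Phi(p_2)\geq1$.
\item If $\theta\leq\frac12$ and $\NN^T_{lac}:L^{p_1}\times L^{p_2}\to L^{p_3}$ for all $T\in\TT_s$, then $\frac1{p_3}\leq2-\frac1{\nu_{k+1}}$.
\end{enumerate}
\end{theorem}
By (a), the region of boundedness of $\NN^T_*$ is determined up to its boundary in cases (i) and (ii). For $2\leq s<d-1$ our region has the vertices $(1,\frac1{p_*})$ and $(\frac1{p_*},1)$ in place of $Q$ and $R$, and by (b) they are optimal for $\NN^T_{lac}$ too. Part (c) and Theorem~\ref{main} give the following.
\begin{cor}\label{sharp}
Consider the boundedness of $\NN^T_{lac}$ for all $T\in\TT_s$.
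\begin{enumerate}
\item Suppose that $\frac12\leq s\leq\frac{d-2}{d-1}$, or that $s\geq2$ and $\frac1{k+1}\leq\theta\leq\frac12$. Then, up to its boundary, the region of boundedness in $1<p_1,p_2<\infty$ is exactly \eqref{half}.
\item Suppose that $\frac1{2\nu_{k+1}-1}\leq\theta\leq\frac12$. Then the critical exponent for $p_1=p_2$ is $1+\frac1{2\nu_{k+1}-1}$.
\end{enumerate}
\end{cor}
For (2), note that this exponent is less than $p_*$ and that $\Phi$ equals $\frac12$ and is strictly increasing there. For instance, if $d=2$ and $\frac12\leq s\leq\frac23$, the critical exponent is $\frac43$, whereas Theorem~\ref{old} requires $p_1=p_2>1+s$. Figure~\ref{fig} shows an instance of (1).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2,font=\small]
\fill[lightgray] (0,0)--(1,0)--(1,0.667)--(0.667,1)--(0,1)--cycle;
\fill[gray] (0,0)--(1,0)--(0.545,0.545)--(0,1)--cycle;
\draw[->] (0,0)--(1.15,0) node[right]{$1/p_1$};
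\draw[->] (0,0)--(0,1.15) node[left]{$1/p_2$};
\draw[densely dotted] (0,1)--(1,1)--(1,0);
\node[above right] at (0.53,0.53){$P$};
\node[right] at (1,0.667){$(1,\frac23)$};
\node[above] at (0.667,1){$(\frac23,1)$};
\end{tikzpicture}
\caption{The case $d=4$, $s=\frac52$. Theorem~\ref{old} gives the dark region. Theorem~\ref{main} gives the whole shaded region, which is optimal.}\label{fig}
\end{figure}

\subsection{Sets of small dimension}
For small $s$ the point $P$ is out of reach of $\NN^T_*$, and one has to use the fact that the radius is fixed. Inserting a stronger $L^2$-estimate into the argument of \cite{BCSS} gives the next result.
\begin{theorem}\label{small}
Let $d\geq2$, $0<s<\frac12$ and $T\in\TT_s$. Then $\NN^T_{lac}$ maps $L^p\times L^p$ to $L^{p/2}$ for $p>1+\frac s{d-1+s/d}$.
\end{theorem}
\begin{remark}
The region of boundedness is convex, so Theorems~\ref{old}, \ref{main} and \ref{small} may be combined. The result is strictly larger than the region of Theorem~\ref{old} for every $d\geq2$ and $0<s<d-1$. Indeed, for $s<\frac12$ the old region ends on the diagonal at $p=1+\frac s{d-1}$. For $s\geq\frac12$ it lies in the half-plane $\frac1{p_1'}+\frac1{p_2'}>\frac1{d-s}$. On the other hand, $\Phi(p)>\nu_k/p'\geq(d-s)/p'$ and $2(d-s)\geq p_*'$, so Theorem~\ref{main} applies when $p_1'=p_2'$ is slightly larger than $2(d-s)$.
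\end{remark}
\begin{remark}
We do not treat boundary exponents. The exact region for $\NN^T_{lac}$ is not determined here outside Corollary~\ref{sharp}, nor is the exact region for $\NN^T_*$ when $\frac{d-2}{d-1}<s<2$.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{mixed}: The operators $\NN^T_*$ and $M^T_q$}\label{Sec:proofmain}
We first reduce Theorem~\ref{main} to Theorem~\ref{mixed} by slicing, as in \cite{JL,BCSS,BCSS2}. Since $|y|^2$ has density $c(\tau(1-\tau))^{(d-2)/2}$ when $(y,z)$ is uniform on $\Sp^{2d-1}$,
\begin{equation}\label{slice}
\mathcal A(f_1,f_2)(a,b,r)=c\,r^{2-2d}\int_0^{r^2}F_af_1(\tau)\,F_bf_2(r^2-\tau)\,d\tau.
\end{equation}
H\"older's inequality and scaling give $\NN^T_*(f_1,f_2)\lesssim M^T_qf_1\cdot M^T_{q'}f_2$. By \eqref{cond} we may choose $1<q<\infty$ with $\frac1{q'}<\Phi(p_1)$ and $\frac1q<\Phi(p_2)$. It therefore suffices to prove Theorem~\ref{mixed}.

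We fix some notation, to be used in every dimension $n$. Let $\widehat\phi$ be smooth, real, radial, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Put $\phi_j=2^{jn}\phi(2^j\cdot)$ and $\psi_j=\phi_j-\phi_{j-1}$. Let $\Psi\in C_c^\infty$ be even and nonnegative with $\Psi\geq1$ on $[-1,1]^n$, and put $\Psi_\delta=\delta^{-n}\Psi(\cdot/\delta)$. The parameters $\delta,\eta$ lie in $(0,\frac12]$. An estimate containing $\epsilon$ is asserted for every small $\epsilon>0$, with a constant depending on $\epsilon$.

An \emph{$\alpha$-measure} is a measure $\mu$ with a smooth nonnegative density, supported in a fixed ball, such that $\mu(B(z,\rho))\lesssim\rho^\alpha$ for all $z,\rho$. Our constants depend on $\mu$ only through this ball and this implicit constant. If $\alpha=k+\theta$, then the $\rho$-neighborhood of any affine $k$-plane $V$ satisfies
\begin{equation}\label{plate}
\mu(V^\rho)\lesssim\rho^\theta.
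\end{equation}
For $\ba=(a_0,\dots,a_j)$ let $V_\ba$ be the affine span, and let
\[\vol(\ba)=|(a_1-a_0)\wedge\dots\wedge(a_j-a_0)|,\]
with $\vol(\ba)=1$ if $j=0$. Then $\vol(\ba,b)=\vol(\ba)\dist(b,V_\ba)$. Given a Borel family of sets $S_a$, we write
\[S_\ba=S_{a_0}\cap\dots\cap S_{a_j},\qquad m(y)=\mu\{a:y\in S_a\}.\]
An \emph{$\eta$-shell} centered at $a\in\R^d$ is a set $S_a=\{y:|y-a|^2\in J_a\}$, where $J_a$ is a Borel subset of a fixed bounded interval and $|J_a|\lesssim\eta$. The proof rests on four lemmas.

\begin{lemma}\label{shells}
For $0\leq j\leq d$ and any $\eta$-shells centered at $a_0,\dots,a_j\in\R^d$,
\begin{equation}\label{inter}
\vol(\ba)\,|S_\ba|\lesssim\eta^{\nu_j}.
\end{equation}
\end{lemma}
\begin{lemma}\label{overlap}
Let $\mu$ be a $(k+\theta)$-measure on $\R^n$, $n\geq d$. Let $S_a$, $a\in\operatorname{supp}\mu$, be subsets of a fixed ball of $\R^d$ that satisfy \eqref{inter} for $j=k$ and $j=k+1$. If $1<p<\infty$ and $p\leq p_*$, then $\|m\|_{p'}\lesssim\eta^{\Phi(p)-\epsilon}$.
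\end{lemma}
\begin{lemma}\label{Ld}
Let $d\geq3$, and let $\mu$ be an $\alpha$-measure on $\R^d$ with $d-\frac{d-2}{d-1}<\alpha\leq d$. Then $\|m\|_d\lesssim\eta^{1-\epsilon}$ for every family of $\eta$-shells.
\end{lemma}
\begin{lemma}\label{global}
Let $Af(x)=\sup_{\lambda\in\mathcal F}|\int f(x+y)\,d\lambda(y)|$, where $\mathcal F$ is a family of positive measures of bounded mass supported in a fixed ball. Let $1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\int_{B(0,1)}A(f*\Psi_\delta)\lesssim\delta^{-\epsilon}\|f\|_p$ for $f\geq0$, then $\|A(\psi_j*f)\|_{\tilde p}\lesssim2^{j\epsilon}\|f\|_{\tilde p}$ for all $\tilde p>p$ and $j\geq1$.
\item If $\|A(\psi_j*f)\|_p\lesssim2^{-cj}\|f\|_p$ for some $c>0$ and all $j\geq1$, then $\sup_lA^{(l)}$ is bounded on $L^p$.
\end{enumerate}
\end{lemma}
We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{mixed}]
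For $h$ supported in $(0,1)$, polar coordinates give
\begin{equation}\label{dual}
\int_0^1F_af(\tau)h(\tau)\,d\tau=c\int f(y)h(|y-a|^2)\,dy.
\end{equation}
By duality, $A_q$ is comparable to an operator of the kind in Lemma~\ref{global}. We linearize it by a measurable choice $a(x)=x+u(x)$ with $u(x)\in T$. If $a(x)\in B(z,\rho)$, then $x\in B(z,\rho)-T$. Hence
\begin{equation}\label{frost}
|\{x:a(x)\in B(z,\rho)\}|\lesssim\rho^{d-s},\qquad0<\rho\leq1.
\end{equation}
Let $\mu_0$ be the image under $a(\cdot)$ of Lebesgue measure on $B(0,1)$. Then $\mu=\mu_0*\Psi_\delta$ is a $(d-s)$-measure.

\textbf{Step 1: Overlap of shells.} We claim that there are $p_0\in(1,p)$ and $\gamma_0>1/q'$ such that every family of $\eta$-shells satisfies
\begin{equation}\label{step1}
\|m\|_{p_0'}\lesssim\delta^{-\epsilon}\eta^{\gamma_0}.
\end{equation}
If $p\leq p_*$, this follows from Lemmas~\ref{shells} and \ref{overlap} with $p_0$ close to $p$. If $s\geq2$ and $p>p_*$, take $p_0=p_*$ and recall that $\Phi(p_*)=1$. If $s\leq\frac{d-2}{d-1}$, note that $\mu$ has density $O(\delta^{-s})$, so $\delta^\epsilon\mu$ is a $(d-s+\epsilon)$-measure and Lemma~\ref{Ld} applies to it. As $m$ is bounded and has bounded support, we get
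\[\|m\|_{p_0'}\lesssim\delta^{-\epsilon}\eta^{(1-\epsilon)\min\{1,d/p_0'\}}.\]
Since $\Phi(p)\leq d/p'$, this gives \eqref{step1} for $p_0$ close to $p$.

\textbf{Step 2: A single scale.} Choose $q<q_0<\infty$ with $\gamma_0q_0'>1$, and let $f\geq0$ be continuous. For each $a$ take $h_a\geq0$, Borel in $(a,\tau)$, with $\|h_a\|_{L^{q_0'}(0,1)}\leq1$ and $\|F_af\|_{q_0}=\int F_af\,h_a$. We have
\[h_a\leq2\chi_{(0,1)}+\sum_{i\geq1}2^{i+1}\chi_{\{h_a>2^i\}},\qquad|\{h_a>2^i\}|\leq2^{-iq_0'}.\]
By Minkowski's inequality, \eqref{dual}, H\"older's inequality and \eqref{step1},
\[\int\|F_a(f*\Psi_\delta)\|_{q_0}\,d\mu_0(a)\leq\int\|F_af\|_{q_0}\,d\mu(a)\lesssim\delta^{-\epsilon}\|f\|_{p_0}\sum_{i\geq0}2^{i(1-\gamma_0q_0')}.\]
The series converges. Since $A_{\tilde q}\leq A_{q_0}$ for $\tilde q\leq q_0$, Lemma~\ref{global}(i) yields
\begin{equation}\label{epsloss}
\|A_{\tilde q}(\psi_j*f)\|_{\tilde p}\lesssim2^{j\epsilon}\|f\|_{\tilde p},\qquad p_0<\tilde p<\infty,\quad1<\tilde q<q_0.
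\end{equation}

\textbf{Step 3: Decay in $L^2$.} We show that, for some $c>0$,
\begin{equation}\label{decay}
\|A_2(\psi_j*f)\|_2\lesssim2^{-cj}\|f\|_2.
\end{equation}
By \eqref{dual} it suffices to bound $Uf(x)=\int(\psi_j*f)(y)h_x(|y-a(x)|^2)\,dy$, where $\|h_x\|_{L^2(0,1)}\leq1$. The Fourier transform $H_x$ of $h_x(|\cdot|^2)$ is radial, and $\|H_x\|_2\lesssim1$. The kernel of $UU^*$ is
\[K(x,x')=\int\widehat{\psi_j}(\xi)^2H_x(\xi)\overline{H_{x'}(\xi)}e^{2\pi i\xi\cdot(a(x)-a(x'))}\,d\xi.\]
Polar coordinates and the decay of $\widehat\sigma$ give $|K(x,x')|\lesssim(1+2^j|a(x)-a(x')|)^{-1/2}$. For large $|x-x'|$, the rapid decay of $\psi_j*\psi_j$ gives $|K(x,x')|\lesssim(2^j|x-x'|)^{-d-1}$. By \eqref{frost}, $\int|K(x,x')|\,dx'\lesssim2^{-2cj}$ whenever $2c<\min\{d-s,\frac12\}$. Schur's test proves \eqref{decay}.

\textbf{Step 4: All scales.} The pair $(p,q)$ lies in the open set of exponents in \eqref{epsloss}. So we may interpolate the linear operator $f\mapsto F_{a(x)}(\psi_j*f)(\tau)$ in mixed norm spaces between \eqref{epsloss} and \eqref{decay}, with positive weight on the latter. This gives $\|A_q(\psi_j*f)\|_p\lesssim2^{-c'j}\|f\|_p$ with $c'>0$, and Lemma~\ref{global}(ii) finishes the proof.
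\end{proof}

\begin{proof}[Proof of Lemma \ref{shells}]
We may assume that $\vol(\ba)>0$. If $j<d$, write $y=y'+\varrho\omega$, where $y'\in V_\ba$, $\varrho>0$ and $\omega$ is a unit vector orthogonal to $V_\ba$. Put $\tau_i=|y-a_i|^2=|y'-a_i|^2+\varrho^2$. The map $y'\mapsto(\tau_i-\tau_0)_{i=1}^j$ is affine with Jacobian $2^j\vol(\ba)$. Thus $(y',\varrho)\mapsto(\tau_0,\dots,\tau_j)$ is injective, and
\begin{equation}\label{coords}
dy=\frac{\varrho^{d-j-2}}{2^{j+1}\vol(\ba)}\,d\tau_0\cdots d\tau_j\,d\omega.
\end{equation}
Since $\varrho\lesssim1$ on $S_\ba$, this proves the lemma for $j\leq d-2$.

Next let $j=d$; here $d=1$ is allowed. Let $\lambda_0(y),\dots,\lambda_d(y)$ be the barycentric coordinates of $y$ with respect to $\ba$. The map $y\mapsto(|y-a_l|^2)_{l\neq i}$ is at most two-to-one and has Jacobian $2^d|\lambda_i(y)|\vol(\ba)$. Hence the part of $S_\ba$ where $|\lambda_i|\geq\frac1{d+1}$ has measure $O(\eta^d/\vol(\ba))$. These $d+1$ parts cover $S_\ba$, because $\sum\lambda_i=1$.

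Finally let $j=d-1$. By \eqref{coords}, the part of $S_\ba$ where $\varrho\geq\sqrt\eta$ has measure $O(\eta^{d-1/2}/\vol(\ba))$. By the preceding case in dimension $d-1$, each hyperplane parallel to $V_\ba$ meets $S_\ba$ in a set of measure $O(\eta^{d-1}/\vol(\ba))$. So the part where $\varrho<\sqrt\eta$ obeys the same bound.
\end{proof}

The next two proofs use a form of the Blaschke--Petkantschin formula. For an affine $l$-plane $W\subset\R^n$ let $X\mu(W)$ be the integral over $W$ of the density of $\mu$. If $0\leq j\leq l<n$ and $\Theta\geq0$, then
\begin{equation}\label{BP}
\int\frac{\mathbb E_{W\supset V_\ba}\Theta(W)}{\vol(\ba)^{n-l}}\,d\mu^{j+1}(\ba)=c\int X\mu(W)^{j+1}\Theta(W)\,dW.
\end{equation}
Here $dW$ is the invariant measure and $\mathbb E$ is the average over the $l$-planes containing $V_\ba$. To obtain \eqref{BP}, apply \cite[Theorem 7.2.7]{SW} in $\R^n$ and in $W$. This produces the factors $\vol(\ba)^{n-j}$ and $\vol(\ba)^{l-j}$. Then exchange the order of integration over the pairs $V_\ba\subset W$.

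We also need to know that the planes spanned by $\mu$ are rarely heavy. In the range used below, this can be deduced from the projection theorems of \cite{DOV,Yi}. We give a short direct proof, which applies the $L^2$--$L^\infty$ argument of \cite{DOV} to a selected set of hyperplanes.
\begin{lemma}\label{moment}
Let $\mu$ be a $(k+\theta)$-measure on $\R^n$, $1\leq k<n$, and put $D(V)=\sup_{\rho>0}\mu(V^\rho)/\rho$. If $\kappa\geq0$ and $(1-\theta)\kappa<k\theta$, then
\[I:=\int\frac{D(V_\ba)^\kappa}{\vol(\ba)}\,d\mu^{k+1}(\ba)\lesssim1.\]
\end{lemma}
\begin{proof}
Put $r=k+1+\kappa\geq2$. The hypothesis says that $(1-\theta)(r-2)<k+\theta-1$. Fix $0<\theta_1<\theta$ such that
\begin{equation}\label{theta1}
(1-\theta_1)(r-2)<k+\theta-1.
\end{equation}
Call a hyperplane $H$ \emph{good} if $\int\dist(z,H)^{-\theta_1}d\mu(z)\leq C_0$. Let $V$ be any $k$-plane. Since $\theta_1<1$, and by \eqref{plate},
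\[\mathbb E_{H\supset V}\int\dist(z,H)^{-\theta_1}d\mu(z)=c\int\dist(z,V)^{-\theta_1}d\mu(z)\lesssim1.\]
So if $C_0$ is large, at least half of the hyperplanes containing $V$ are good. Also $D(V)\leq D(H)$ for $H\supset V$.

Write $H=\{z:z\cdot e=t\}$ and $\mu_e(t)=X\mu(H)$. Then $\mu_e$ is the density of the projection of $\mu$ in the direction $e$, and $D(H)\lesssim M_{HL}\mu_e(t)$. Let $G$ be the set of pairs $(e,t)$ for which $H$ is good. Formula \eqref{BP} with $l=n-1$ gives
\[I\lesssim\int_G\mu_e(t)^{k+1}D(H)^\kappa\,dt\,de\lesssim\int_G(M_{HL}\mu_e(t))^r\,dt\,de.\]
Decompose $\mu_e=\sum_{i\geq0}\mu_{e,i}$, with $\mu_{e,0}=\phi*\mu_e$ and $\mu_{e,i}=\psi_i*\mu_e$. A good hyperplane satisfies $\mu(H^\rho)\leq C_0\rho^{\theta_1}$. Hence on $G$,
\[M_{HL}\mu_{e,i}(t)\lesssim\sup_{\rho\geq2^{-i}}\mu(H^\rho)/\rho\lesssim2^{i(1-\theta_1)}.\]
Since $\widehat{\mu_e}(\xi)=\widehat\mu(\xi e)$, Plancherel's theorem gives, for $i\geq1$,
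\[\int_{\Sp^{n-1}}\|\mu_{e,i}\|_2^2\,de\lesssim2^{i(1-n)}\|\phi_{i+1}*\mu\|_2^2\lesssim2^{i(1-n)}\|\phi_{i+1}*\mu\|_\infty\lesssim2^{-i(k+\theta-1)}.\]
For $i=0$ the left side is $O(1)$. By the $L^2$-boundedness of $M_{HL}$,
\[\|M_{HL}\mu_{e,i}\|_{L^r(G)}^r\lesssim2^{i[(1-\theta_1)(r-2)-(k+\theta-1)]}.\]
These norms are summable by \eqref{theta1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
Put $\gamma=\min\{1,\theta(p'-1)\}$ and $\kappa_*=p_*'-k-1\in[0,1]$. Then $p'\Phi(p)=(1-\gamma)\nu_k+\gamma\nu_{k+1}$. We claim that
\begin{equation}\label{numer}
\gamma\geq\kappa_*\qquad\text{and}\qquad E:=k+1+\gamma+\tfrac{1-\theta}\theta(\gamma-\kappa_*)\leq p'.
\end{equation}
By the definition of $p_*$ there are two possibilities. In the first, $(1-\theta)\kappa_*=k\theta$. Then $\theta(p'-1)\geq\theta(k+\kappa_*)=\kappa_*$ and $E=1+\gamma/\theta\leq p'$. In the second, $\kappa_*=1$ and $\theta(k+1)\geq1$. Then $\gamma=1$ and $E=k+2\leq p'$. This proves \eqref{numer}.

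Let $\eta^d\leq\lambda\lesssim1$ and $Y=\{m>\lambda\}$. By \eqref{plate} we can take $\rho\sim\lambda^{1/\theta}$ such that $\mu(V^\rho)\leq\lambda/2$ for every $k$-plane $V$. Fix an affinely independent $\ba=(a_0,\dots,a_k)$ and let $V=V_\ba$. Each $y\in Y$ satisfies $\mu\{b\notin V^\rho:y\in S_b\}\geq\lambda/2$. By \eqref{inter} with $j=k+1$,
\[|Y\cap S_\ba|\leq\frac2\lambda\int_{b\notin V^\rho}|S_\ba\cap S_b|\,d\mu(b)\lesssim\frac{\eta^{\nu_{k+1}}}{\lambda\vol(\ba)}\int_{b\notin V^\rho}\frac{d\mu(b)}{\dist(b,V)}.\]
The last integral involves $O(\log\frac1\eta)$ dyadic ranges of the distance. By \eqref{plate}, each contributes $O(\min\{D(V),\rho^{\theta-1}\})$. We also have $|Y\cap S_\ba|\lesssim\eta^{\nu_k}/\vol(\ba)$. Take the geometric mean of the two bounds with weights $\gamma$ and $1-\gamma$. For any $0\leq\kappa\leq\gamma$ this gives
\[|Y\cap S_\ba|\lesssim\eta^{p'\Phi(p)}\log\tfrac1\eta\;\lambda^{-\gamma}\rho^{(\theta-1)(\gamma-\kappa)}\,\frac{D(V_\ba)^\kappa}{\vol(\ba)}.\]
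If $k=0$, take $\kappa=\kappa_*=0$. If $k\geq1$, take $\kappa$ slightly less than $\kappa_*$, so that Lemma~\ref{moment} applies. In both cases the last factor has integral $O(1)$ with respect to $\mu^{k+1}$. Now
\[\lambda^{k+1}|Y|\leq\int_Ym^{k+1}=\int|Y\cap S_\ba|\,d\mu^{k+1}(\ba).\]
As $\lambda\geq\eta^d$, replacing $\kappa$ by $\kappa_*$ in the power of $\rho$ costs an arbitrarily small power of $\eta$. Therefore
\[|Y|\lesssim\eta^{p'\Phi(p)-\epsilon}\lambda^{-E}\lesssim\eta^{p'\Phi(p)-\epsilon}\lambda^{-p'}.\]
We integrate this against $\lambda^{p'-1}d\lambda$, which costs another logarithm. The levels $\lambda<\eta^d$ contribute $O(\eta^{dp'})$, and this is acceptable because $\Phi(p)\leq d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ld}]
We fix $d-2$ of the spheres and use an $L^2$-estimate on their intersection, which is a two-dimensional sphere.

For $g$ on $\Sp^2$, let $C_tg(e)$ be the mean of $g$ over the circle $\{\omega:\omega\cdot e=t\}$, and let $C^qg(e)$ be its norm in $L^q((-1,1),dt)$. We first check that
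\begin{equation}\label{circle}
\|C^qg\|_{L^2(\Sp^2)}\lesssim_q\|g\|_{L^2(\Sp^2)},\qquad2\leq q<\infty.
\end{equation}
On spherical harmonics of degree $n$, the operator $C_t$ is multiplication by the Legendre polynomial $P_n(t)$. We have $\int_{-1}^1P_n^2=\frac2{2n+1}$ and, by \cite[Theorem 7.32.2]{Sz},
\[|P_n(\cos\varphi)|+n^{-1}|\partial_\varphi P_n(\cos\varphi)|\lesssim(1+n\sin\varphi)^{-1/2},\qquad n\geq1.\]
Suppose that $g$ involves only degrees $n\sim2^i$. Then $\|C^2g\|_2\lesssim2^{-i/2}\|g\|_2$. The fundamental theorem of calculus in $\varphi$ and the Cauchy--Schwarz inequality in $e$ give
\[\|C^\infty g\|_2^2\lesssim\Big(1+\int_0^\pi\frac{2^i\,d\varphi}{1+2^i\sin\varphi}\Big)\|g\|_2^2\lesssim(1+i)\|g\|_2^2.\]
By H\"older's inequality, $\|C^qg\|_2\lesssim2^{-i/q}(1+i)^{1/2}\|g\|_2$. Summing in $i$ proves \eqref{circle}.

Write $m(y)^d$ as an integral over $d$ centers. Among them, let $\ba$ be a set of $d-2$ centers for which $\vol(y,\ba)$ is largest, and let $b$ be either of the other two. The product $\bigwedge_{a\in\ba}((a-y)-(b-y))$ expands into $d-1$ terms, each of norm at most $\vol(y,\ba)$. Hence $\dist(b,V_\ba)\leq d\,\dist(y,V_\ba)$. By symmetry,
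\begin{equation}\label{sym}
\int m^d\lesssim\int\!\!\int_{S_\ba}m_\ba(y)^2\,dy\,d\mu^{d-2}(\ba),
\end{equation}
where $m_\ba(y)=\mu\{b:y\in S_b,\ \dist(b,V_\ba)\leq d\,\dist(y,V_\ba)\}$.

We use \eqref{coords} with $j=d-3$, so that $\omega\in\Sp^2$ and $dy=c\vol(\ba)^{-1}\varrho\,d\tau\,d\omega$. Fix $\tau$, and hence $y'$ and $\varrho$. Write $b=b'+\ell e$ in the same way, with $db=\ell^2\,db'\,d\ell\,de$. Then
\[|y-b|^2=|y'-b'|^2+\varrho^2+\ell^2-2\varrho\ell\,\omega\cdot e.\]
So the condition $y\in S_b$ confines $\omega\cdot e$ to a set of measure $O(\eta/(\varrho\ell))$. We have $\varrho\ell\lesssim1$, and $\ell\leq d\varrho$ in the definition of $m_\ba$. Thus, for $g\geq0$,
\begin{align*}
\varrho^{1/2}\int_{\Sp^2}m_\ba\,g\,d\omega&\lesssim\varrho^{1/2}\int_{\ell\leq d\varrho}\Big(\frac\eta{\varrho\ell}\Big)^{1/q'}C^qg(e)\,d\mu(b)\\
&\lesssim\eta^{1/q'}\int\ell^{-3/2}C^qg(e)\,d\mu(b)\lesssim\eta^{1/q'}\int_{\Sp^2}C^qg(e)\,X\mu(V_\ba+\R e)\,de.
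\end{align*}
By \eqref{circle} and duality, $\varrho\int m_\ba^2\,d\omega\lesssim\eta^{2/q'}\mathbb E_{W\supset V_\ba}X\mu(W)^2$, where $W$ runs over $(d-2)$-planes. The variable $\tau$ ranges over a set of measure $O(\eta^{d-2})$, and $\vol(\ba)^{-1}\lesssim\vol(\ba)^{-2}$. So \eqref{sym} and \eqref{BP} give
\[\int m^d\lesssim\eta^{d-2+2/q'}\int X\mu(W)^d\,dW.\]

The last integral is $O(1)$ by \cite{DOV}; we recall the argument. By Plancherel's theorem, $\|X(\psi_i*\mu)\|_2^2\lesssim2^{-i(d-2)}\|\psi_i*\mu\|_2^2\lesssim2^{i(2-\alpha)}$. Since $\mu(W^\rho)\lesssim\rho^{\alpha-d+2}$, we also have $\|X(\psi_i*\mu)\|_\infty\lesssim2^{i(d-\alpha)}$. Hence
\[\|X(\psi_i*\mu)\|_d^d\lesssim2^{i[(d-1)(d-\alpha)-(d-2)]},\]
and the exponent is negative. The remaining term $X(\phi*\mu)$ is bounded in $L^1$ and $L^\infty$. Taking $q$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{global}]
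(i) We use the random translation argument of Stein \cite{St} and Sawyer \cite{Saw}. The operator $A'f=A(f*\Psi_\delta)$ is monotone on nonnegative functions and commutes with translations. Let $f\geq0$, let $B$ be a unit ball, and let $E=\{x\in B:A'f(x)>t\}$ have positive measure. This set depends only on the restriction of $f$ to a fixed dilate $CB$. We may assume that $B=B(0,1)$.

Choose $n=\lceil1/|E|\rceil$ independent uniform points $z_i\in B(0,2)$. Each point of $B$ lies in $\bigcup(E+z_i)$ with probability $\gtrsim1$, so for some choice this union meets $B$ in measure $\gtrsim1$. Applying the hypothesis to $\max_i(f\chi_{CB})(\cdot-z_i)$ gives $t\lesssim\delta^{-\epsilon}n^{1/p}\|f\|_{L^p(CB)}$, that is,
\[|E|\lesssim\delta^{-\epsilon p}t^{-p}\|f\|_{L^p(CB)}^p.\]
Summing over a cover of $\R^d$ by unit balls, we see that $A'$ is of weak type $(p,p)$ with constant $O(\delta^{-\epsilon})$. Interpolation with $L^\infty$ gives the same bound on $L^{\tilde p}$. Finally, for $\delta=2^{-j}$ we have $|\psi_j|\leq\sum_{z\in\Z^d}c_z\Psi_\delta(\cdot-\delta z)$ with $\sum c_z\lesssim1$.

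(ii) This is the bootstrap of Nagel, Stein and Wainger \cite{NSW} in the form due to Christ (see \cite{Car}); a version of it is used in \cite{BCSS}. We have
\[A^{(l)}f\lesssim M_{HL}f+\sum_{j\geq1}A^{(l)}(\psi_{j-l}*f).\]
In particular, the norm $K_L$ of $\max_{|l|\leq L}A^{(l)}$ on $L^p$ is finite. Consider the operator
\[(g_l)\mapsto\max_{|l|\leq L}A^{(l)}(\psi_{j-l}*g_l).\]
By scaling, it maps $L^p(\ell^p)$ to $L^p$ with norm $O(2^{-cj})$. It maps $L^p(\ell^\infty)$ to $L^p$ with norm $O(K_L)$, because $|\psi_{j-l}*g_l|\lesssim M_{HL}(\max_i|g_i|)$. Put $\vartheta=\min\{1,p/2\}$. By interpolation if $p<2$, and by the inclusion $\ell^2\subset\ell^p$ otherwise, its norm on $L^p(\ell^2)$ is $O(2^{-c\vartheta j}K_L^{1-\vartheta})$. Take $g_l=\sum_{|i|\leq2}\psi_{j-l+i}*f$, so that $\psi_{j-l}*g_l=\psi_{j-l}*f$. The Littlewood--Paley inequality and summation in $j$ give $K_L\lesssim1+K_L^{1-\vartheta}$. Hence $K_L\lesssim1$ uniformly in $L$.
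\end{proof}

\section{Proof of Theorem \ref{linear}: The uncentered spherical maximal operator $S^T$}\label{Sec:prooflinear}
Here $d\geq4$ and $1\leq k\leq d-3$. Let $A$ be defined like $S^T$ but with $1\leq t\leq2$, so that $S^T=\sup_lA^{(l)}$. Linearize $A$ by measurable functions $u(x)$ and $t(x)$, and put $a(x)=x+t(x)u(x)$. The centers alone need not satisfy \eqref{frost}. However, if $|a(x)-a_0|+|t(x)-t_0|\leq\rho\leq1$, then $x$ is within $O(\rho)$ of $a_0-t_0T$. Hence
\begin{equation}\label{frost2}
|\{x:|a(x)-a_0|+|t(x)-t_0|\leq\rho\}|\lesssim\rho^{d-s}.
\end{equation}
We therefore apply Lemma~\ref{overlap} in $\R^{d+1}$. Let $\mu_0$ be the image of Lebesgue measure on $B(0,1)$ under $z(x)=(a(x),|a(x)|^2-t(x)^2)$. By \eqref{frost2}, $\mu=\mu_0*\Psi_\delta$ is a $(d-s)$-measure. For $z=(a,b)\in\R^d\times\R$ let
\[S_z=\{y\in\R^d:\ \big||y|^2-2a\cdot y+b\big|\leq C\delta\},\]
which is a $\delta$-shell centered at $a$. Let $f\geq0$. If $C$ is large, the average of $f*\Psi_\delta$ over the sphere chosen at $x$ is $O(\delta^{-1}\int_{S_z}f)$ for every $z\in z(x)+\operatorname{supp}\Psi_\delta$. Thus
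\begin{equation}\label{lin1}
\int_{B(0,1)}A(f*\Psi_\delta)\lesssim\delta^{-1}\int fm.
\end{equation}

We verify \eqref{inter} with $\eta=\delta$ for $\mathbf z=(z_0,\dots,z_j)$, where $z_i=(a_i,b_i)$ and $1\leq j\leq d-2$. Suppose that $y_0\in S_{\mathbf z}$. The bi-Lipschitz affine map $(a,b)\mapsto(a,b-2a\cdot y_0+|y_0|^2)$ sends $z_i$ to $(a_i,O(\delta))$. Expanding the wedge product gives
\[\vol(\mathbf z)\lesssim\vol(\ba)+\delta\sum_{i=1}^j\vol(\ba\setminus a_i).\]
Multiply by $|S_{\mathbf z}|$, and apply Lemma~\ref{shells} with $j+1$ shells to the first term and with $j$ shells to the others. We get $\vol(\mathbf z)|S_{\mathbf z}|\lesssim\delta^{j+1}$, as required. Lemma~\ref{overlap} now gives $\|m\|_{p_*'}\lesssim\delta^{1-\epsilon}$. By \eqref{lin1} and Lemma~\ref{global}(i),
\begin{equation}\label{lin2}
\|A(\psi_j*f)\|_{\tilde p}\lesssim2^{j\epsilon}\|f\|_{\tilde p},\qquad\tilde p>p_*.
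\end{equation}

It remains to obtain decay in $L^2$, which is standard (compare \cite{OO,CDK}). If $U$ is the linearization of $f\mapsto A(\psi_j*f)$, the kernel of $UU^*$ is
\[K(x,x')=\int\widehat{\psi_j}(\xi)^2\,\widehat\sigma(t\xi)\widehat\sigma(t'\xi)e^{2\pi i\xi\cdot(a-a')}\,d\xi,\]
where $(a,t)$ and $(a',t')$ are the parameters at $x$ and $x'$. Polar coordinates give $|K|\lesssim2^j(1+2^j|a-a'|)^{-3/2}$, since $d\geq4$. If the two spheres are at distance $\rho$ from each other, the decay of $\psi_j*\psi_j$ gives $|K|\lesssim_N2^j(1+2^j\rho)^{-N}$. We have $\rho\geq|t-t'|/2$ when $|t-t'|\geq2|a-a'|$. Hence
\[|K(x,x')|\lesssim2^j\big(1+2^j(|a-a'|+|t-t'|)\big)^{-3/2},\]
and $|K(x,x')|\lesssim(2^j|x-x'|)^{-d-1}$ for large $|x-x'|$. By \eqref{frost2} and Schur's test, $\|U\|_{2\to2}^2\lesssim2^{j(1-\beta)}$ for any $1<\beta<\min\{d-s,\frac32\}$. Interpolating with \eqref{lin2} gives decay in $j$ on $L^p$ for every $p_*<p<\infty$, and Lemma~\ref{global}(ii) applies.\qed

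\section{Proof of Theorem \ref{nec}: Necessary conditions}\label{Sec:nec}
The examples are modeled on the Knapp type and Lenz type examples of \cite{CDK}. Given $j$, write $y=(y',y'')\in\R^j\times\R^{d-j}$ and $V_j=\R^j\times\{0\}$. For $j\leq d-3$ put
\[E_j=\{|y'|\leq\delta,\ \big||y''|-\tfrac12\big|\leq\delta\},\qquad\tau_j(a)=|a|^2+\tfrac14,\qquad w_j=\delta,\]
and for $j\geq\max\{d-2,1\}$ put
\[E_j=\{|y'+\tfrac12e_1|\leq\delta,\ |y''|\leq\sqrt\delta\},\qquad\tau_j(a)=|a+\tfrac12e_1|^2,\qquad w_j=\sqrt\delta.\]
As $d\geq3$ or $s<1$, this covers all $j\geq k$. We have $|E_j|\sim\delta^{\nu_j}$ and $\tau_j(0)=\frac14$, and $w_j=\delta^{\nu_{j+1}-\nu_j}$ for $j<d$. Moreover, $|y-a|^2=\tau_j(a)+O(\delta)$ if $y\in E_j$, $|a|\lesssim1$ and $\dist(a,V_j)\leq w_j$.

Let $0\leq g_j\leq1$ be continuous, equal to $1$ on the $C\delta$-neighborhood of $E_j$ and supported in its $2C\delta$-neighborhood. Then $\|g_j\|_p\sim\delta^{\nu_j/p}$. Suppose that $a,b$ are bounded, $\dist(a,V_i)\leq w_i$, $\dist(b,V_j)\leq w_j$ and $\frac12\leq r\leq1$. Then
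\begin{equation}\label{lower}
\tau_i(a)+\tau_j(b)=r^2+O(\delta)\quad\Longrightarrow\quad\mathcal A(g_i,g_j)(a,b,r)\gtrsim\delta^{\nu_i+\nu_j-1}.
\end{equation}
Indeed, $E_i\times E_j$ lies within $O(\delta)$ of the sphere of radius $r$ about $(a,b)$. Its radial projection onto that sphere has measure $\gtrsim\delta^{-1}|E_i||E_j|$, and $g_i\otimes g_j=1$ on the projection if $C$ is large.

\textbf{Proof of (a).} Choose $I\subset\mathbb N$ with $\#(I\cap[1,n])=\theta n+O(1)$. Let $K'$ and $K$ be the sets of numbers in $[0,1]$ having a binary expansion supported in $I$ and in its complement, respectively. Then $K+K'=[0,1]$, $N(K',\rho)\lesssim\rho^{-\theta}$ and $N(K,\rho)\lesssim\rho^{\theta-1}$. For a small $c>0$ let
\[T=-c\big(\{0\}^k\times K\times[0,1]^{d-k-1}\big)\in\TT_s.\]
For every $x\in[0,c]^d$ there is $u\in T$ with $a=x+u\in[0,c]^k\times cK'\times\{0\}\subset V_{k+1}$. Let $h=\max_\zeta g_k(\cdot-\zeta e_{k+1})$, where $\zeta$ runs over a maximal $w_k$-separated subset of $cK'$. For one of these $\zeta$ we have $\dist(a-\zeta e_{k+1},V_k)\leq w_k$. Also
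\[\frac{\delta^{\nu_k}}{\|h\|_p}\gtrsim\delta^{\nu_k/p'}w_k^{\theta/p},\qquad\frac{\delta^{\nu_{k+1}}}{\|g_{k+1}\|_p}\sim\delta^{\nu_{k+1}/p'}.\]
One of the two right sides equals $\delta^{\Phi(p)}$. For $i=1,2$ choose $f_i\in\{h,g_{k+1}\}$ accordingly, with $p=p_i$. Apply \eqref{lower}, after a translation in the case of $h$. The required radius satisfies $r^2=\frac12+O(c)$, so it is admissible. Hence
\[\NN^T_*(f_1,f_2)\gtrsim\delta^{\Phi(p_1)+\Phi(p_2)-1}\|f_1\|_{p_1}\|f_2\|_{p_2}\quad\text{on }[0,c]^d.\]
Letting $\delta\to0$ proves (a).

\textbf{Proof of (b).} As $s\geq1$, we may add the segment $[0,1]e_1$ to the set $T$ above. Keep $f_2$ and take $f_1=g_d$. As $\lambda$ runs over $[0,1]$, the value $\tau_d(x+\lambda e_1)$ runs from $\frac14+O(c)$ to $\frac94+O(c)$. So some $\lambda$ makes \eqref{lower} applicable with $r=1$, and we conclude as before.

\textbf{Proof of (c).} Let $j=k+1$, and choose $\lambda_0>0$ with $\tau_j(\lambda_0e_1)=\frac12$. Note that $\partial_1\tau_j(\lambda_0e_1)>0$. For $x'\in V_j$ and $\xi,\zeta\in\R$ near zero, the implicit function theorem solves the equation
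\begin{equation}\label{match}
\tau_j(x'+(\lambda_0+\xi)e_1)+\tau_j(x'+(\lambda_0+\zeta)e_1)=1
\end{equation}
as $x_1=\Xi(x_2,\dots,x_j,\xi,\zeta)$. The derivatives $\partial_\xi\Xi$ and $\partial_\zeta\Xi$ equal $-\frac12$ at the origin. So they lie in $[-\frac23,-\frac13]$ when all the variables are at most a small $c$ in size.

Let $L$ be a large multiple of $10$. Let $K_0$ and $K_1$ be the sets of sums $c\sum d_iL^{-i}$, with integer digits $0\leq d_i<L/10$, taken over the even and over the odd $i\geq1$, respectively. Both sets have covering numbers $O(\rho^{-1/2})$. Since $\theta\leq\frac12$,
\[T=\big(\lambda_0+(K_0\cup K_1)\big)\times\{0\}^{j-1}\times[-1,1]^{d-j}\in\TT_s.\]
Let $\delta=L^{-n}$. The strings $(d_1,\dots,d_n)$ give $(L/10)^n$ pairs $(\xi,\zeta)\in K_0\times K_1$. If two strings first differ at place $i$, then one coordinate differs by at least $\frac9{10}cL^{-i}$ and the other by at most $\frac1{10}cL^{-i}$. So for fixed $x_2,\dots,x_j$ the corresponding values of $\Xi$ are $\frac c5\delta$-separated.

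Consider the points $x$ with $|x_2|,\dots,|x_d|\leq c$ and with $x_1$ within $\delta$ of one of these values. They form a set of measure $\gtrsim10^{-n}$, on which \eqref{match} holds up to $O(\delta)$. We apply \eqref{lower} there with $r=1$, $u=(\lambda_0+\xi,0,-x'')$ and $v=(\lambda_0+\zeta,0,-x'')$. Boundedness of $\NN^T_{lac}$ then forces
\[\delta^{2\nu_j-1}10^{-n/p_3}\lesssim\|\NN^T_{lac}(g_j,g_j)\|_{p_3}\lesssim\delta^{\nu_j/p_3}.\]
Letting $n\to\infty$ gives $\frac{\nu_j}{p_3}\leq2\nu_j-1+\frac{\log10}{p_3\log L}$. Since $L$ is arbitrary, (c) follows.\qed

\section{Proof of Theorem \ref{small}: The operator $\NN^T_{lac}$ for $s<\frac12$}\label{Sec:small}
We use two known results. The first is the decomposition in \cite[Section 5, Lemmas 5.2 and 5.4]{BCSS}, which adapts an argument of Christ and Zhou. For $i,j\geq1$ let
\[\NN_{i,j}(f_1,f_2)(x)=\sup_{l\in\Z}\sup_{u,v\in T}|\mathcal A(\psi_{i-l}*f_1,\psi_{j-l}*f_2)(x+2^lu,x+2^lv,2^l)|.\]
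Then $\NN^T_{lac}(f_1,f_2)\lesssim M_{HL}f_1\,M_{HL}f_2+\sum_{i,j}\NN_{i,j}(f_1,f_2)$, and
\begin{equation}\label{weak}
\|\NN_{i,j}(f_1,f_2)\|_{L^{1/2,\infty}}\lesssim2^{(i+j)(s+\epsilon)}\|f_1\|_1\|f_2\|_1.
\end{equation}
The second is the weighted restriction estimate of Du and Zhang \cite[Theorem 2.3]{DZ}, in the form for the sphere that underlies their Theorem 2.8. Put $\beta=\frac{(d-1)(d-s)}d$. If $\mu$ is supported in a ball of fixed radius and $\mu(B(z,\rho))\lesssim\rho^{d-s}$, then
\begin{equation}\label{DZ}
\int\Big|\int_{\Sp^{d-1}}g(\omega)e^{2\pi ira\cdot\omega}d\sigma(\omega)\Big|^2d\mu(a)\lesssim r^{-\beta+\epsilon}\|g\|_{L^2(\sigma)}^2,\qquad r\geq1.
\end{equation}

Let $g=\psi_j*f$. Plancherel's theorem for the radial part of $g(a+\cdot)$, which is Liu's identity \cite{Liu}, gives
\begin{align*}
\|F_ag\|_{L^2(0,1)}^2&\leq2\int_0^\infty\Big|\int g(a+ry)\,d\sigma(y)\Big|^2r^{d-1}dr\\
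&=2\int_0^\infty\Big|\int\widehat g(r\omega)e^{2\pi ira\cdot\omega}d\sigma(\omega)\Big|^2r^{d-1}dr.
\end{align*}
By \eqref{frost} and \eqref{DZ}, $\|A_2(\psi_j*f)\|_{L^2(B)}\lesssim2^{-j(\beta/2-\epsilon)}\|f\|_2$ for every unit ball $B$. The part of $f$ outside a fixed dilate of $B$ contributes $O(2^{-jd}M_{HL}f)$ on $B$. Summing over a cover by unit balls, we get the same bound in $L^2(\R^d)$.

Now apply the Cauchy--Schwarz inequality in \eqref{slice}, bound each supremum over $l$ by an $\ell^2$-sum, and use the bounded overlap of the Fourier supports. This yields
\[\|\NN_{i,j}(f_1,f_2)\|_1\lesssim2^{-(i+j)(\beta/2-\epsilon)}\|f_1\|_2\|f_2\|_2.\]
Let $1<p<2$ and $\vartheta=2/p'$. For characteristic functions, the geometric mean of this estimate and \eqref{weak} is
\[\|\NN_{i,j}(f_1,f_2)\|_{L^{p/2,\infty}}\lesssim2^{(i+j)[(1-\vartheta)s-\vartheta\beta/2+\epsilon]}\|f_1\|_p\|f_2\|_p.\]
For small $\epsilon$ the exponent is negative when $p>1+\frac s{s+\beta}=1+\frac s{d-1+s/d}$. Summing in $i,j$, we find that $\NN^T_{lac}$ is of restricted weak type $(p,p,\frac p2)$ for these $p$. The multilinear Marcinkiewicz theorem \cite{GK}, applied to the linearizations of $\NN^T_{lac}$ with these estimates and those of Theorem~\ref{old}, gives the strong type bounds.\qed

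\end{document}
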